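# Strong driving of a single spin with tilted fields: exact speed limit and removal of the axial error

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the Rabi frequency of a spin reaches its Larmor frequency $\omega$, the rotating wave approximation (RWA) fails and a gate generally depends on the carrier phase. Circular polarization avoids this, but only if the field has no component along the spin axis. We solve the problem for two wires of any orientation. If the plane of the drive is tilted by $\alpha$, the least error angle with which one waveform of duration $T$ can perform a rotation by $\theta$ at all carrier phases is

$$\max\{0,\ 2\arcsin(\sin\alpha\,\sin\tfrac{\theta}{2})-\omega T\sin\alpha\}.$$

No amplitude does better, and the value is approached at large amplitude with any fixed non-circular elliptical polarization. Thus circular polarization is unnecessary, and the axial error can be made arbitrarily small within half a Larmor period. However, with any nonzero tilt a perfect $\pi$ gate takes longer than $2/\omega$. We give closed-form sequences that approach this limit. For a single transverse wire we determine the minimum time within a factor of 1.75.

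## I. Introduction

The spin of the nitrogen-vacancy (NV) center in diamond is used both as a qubit and as a field sensor, and both uses reward short control pulses. Faster gates allow more operations before coherence is lost, and they extend decoupling-based sensing to higher frequencies.

These gates are normally driven by a resonant microwave (MW) field. Within the RWA, shifting the carrier phase by $\phi$ just turns the rotation axis by $\phi$. One stored waveform therefore serves for every axis and every starting time, and rotations about the quantization axis reduce to phase bookkeeping [1].

This property is lost when the Rabi frequency $\Omega$ approaches $\omega$ [2]. Most remedies design the pulse for one chosen carrier phase. Examples are time-optimal and numerically optimized pulses [3,4], offset-sine pulses for tilted linear drives [5], and corrected detunings and durations [6]. Commensurate pulses instead restrict the starting times to a lattice [7]. Pulse shaping can reduce the phase dependence approximately [8].

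An exact remedy at all phases is a circularly polarized field [9]. London *et al.* [10] demonstrated it on a single NV center, with two crossed wires and an unsynchronized carrier. It has since been applied to fluxonium [7] and developed for dressed qubits [11]. It requires the field to be perpendicular to the quantization axis. In Ref. [10] the $\pi$-pulse fidelity fell at large $\Omega$. The authors attributed this partly to an axial MW component and proposed additional wires to cancel it.

Here we show that the original two wires suffice, and we find the exact cost in time. To our knowledge, neither this limit nor the sequences below have been given before. We use the separation into fast and slow directions of Khaneja, Brockett and Glaser [12] and the Lie-bracket method of ensemble control [13]. All results are analytical.

Section II sets up the model, and Section III gives the speed limit. Section IV treats explicit circular sequences and linear polarization. Section V discusses the scope of the results. Longer derivations are in the Appendices.

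## II. Model for polarized MW radiation

As in Ref. [10], we keep the NV levels $|0\rangle$ and $|-1\rangle$. Without the RWA, the Hamiltonian is

$$H=\tfrac12\,[\,\omega n+u_\phi(t)\,]\cdot\sigma,\qquad u_\phi(t)=\mathrm{Re}\,[f(t)e^{i\phi}].\tag{1}$$

The unit vector $n$ is the quantization axis and $\phi$ is the global phase. The complex vector $f(t)$ contains both carrier and envelope. It is piecewise continuous, may be arbitrarily large, and does not depend on $\phi$.

The fields of two wires span a plane. We choose orthonormal vectors $x,y$ in it, with normal $z=x\times y$, so that

$$n=z\cos\alpha+x\sin\alpha,\qquad 0\le\alpha\le\pi/2.\tag{2}$$

The ideal geometry is $\alpha=0$. The angle is measured on the Bloch sphere. For the NV center, $\tan\alpha$ is $1/\sqrt2$ times the tangent of the geometric tilt. We write $\eta=\omega\sin\alpha$, $\omega'=\omega\cos\alpha$ and $\lambda=\Omega/\omega$.

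We identify a vector $v$ with $-iv\cdot\sigma$, so that $vw=-v\cdot w+v\times w$ and SU(2) is the sphere of unit quaternions. A rotation about a unit vector is $R_v(\theta)=e^{\theta v/2}$. The propagator obeys $\dot U_\phi=\frac12(\omega n+u_\phi)U_\phi$.

The distance $d(p,q)=2\arccos\langle p,q\rangle$ is invariant under left and right multiplication, and $|p-q|=2\sin(d/4)$. If $U$ and $V$ start at 1 and are generated by fields $h$ and $k$, differentiating $V^{-1}U$ gives

$$d(U,V)\le\int|h-k|\,dt.\tag{3}$$

Let $G$ be a laboratory-frame rotation by $\theta\in[0,\pi]$ about any axis. We ask for the behavior that the RWA or ideal circular driving would give, namely the *covariant gate*

$$G_\phi=R_n(\phi)\,G\,R_n(-\phi).\tag{4}$$

The error angle is $\delta=\max_\phi\min_\pm d(U_\phi,\pm G_\phi)$. The average gate infidelity at the worst phase is $\frac23\sin^2(\delta/2)$.

We also consider the weaker task of population inversion. Its failure probability at the worst phase is written $\sin^2(\delta_{\rm inv}/2)$, with $0\le\delta_{\rm inv}\le\pi$.

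## III. Speed limit with an axial field

**Theorem.** *Let $T>0$, $\alpha_*=\min(\alpha,\pi/2-\alpha)$ and $[s]_+=\max(s,0)$. Over all waveforms of duration at most $T$,*

$$\inf\delta=\big[\,2\arcsin(\sin\alpha\,\sin\tfrac\theta2)-\omega T\sin\alpha\,\big]_+,\tag{5}$$

$$\inf\delta_{\rm inv}=\big[\,2\alpha_*-\omega T\sin\alpha\,\big]_+.\tag{6}$$

*The infima are unchanged if $f(t)$ is restricted to complex multiples of one fixed polarization vector in the plane, provided that it is neither linear nor circular.*

We prove the lower bounds here. Appendix A shows that they are approached.

*Symmetry.* For any family $Q_\phi$, define $Q^\sharp_\phi=z\,Q_{\phi+\pi}\,z^{-1}$. Shifting the phase by $\pi$ reverses the drive, and a $\pi$ rotation about $z$ reverses it again, so $u^\sharp=u$. The static field is not invariant, since $n^\sharp=z\cos\alpha-x\sin\alpha$. Hence $U$ and $U^\sharp$ are generated by fields that differ by $2\eta x$. By Eq. (3), every waveform satisfies

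$$d(U_\phi,U^\sharp_\phi)\le2\eta T.\tag{7}$$

*Gates.* Write $G_\phi=\cos\frac\theta2+g_\phi\sin\frac\theta2$. Since $G_{\phi+\pi}=nG_\phi n^{-1}$ and $zn=-R_y(-2\alpha)$, the gate $G^\sharp_\phi$ is $G_\phi$ with its axis turned by $-2\alpha$ about $y$. Therefore

$$|G_\phi-G_\phi^\sharp|=2\sin\alpha\,\sin\tfrac\theta2\,|g_\phi\times y|.$$

The axis $g_\phi$ circles $n$ and $y\perp n$, so $g_\phi\perp y$ for some $\phi$. It follows that

$$\Theta\equiv\max_\phi d(G_\phi,G_\phi^\sharp)=4\arcsin(\sin\alpha\,\sin\tfrac\theta2).\tag{8}$$

If $\delta=\pi$, the bound is trivial. Otherwise the continuous function $\langle U_\phi,G_\phi\rangle$ never vanishes, so the same sign of $G_\phi$ is closest to $U_\phi$ at every phase. The triangle inequality through $U$ and $U^\sharp$ then gives $\Theta\le2\delta+2\eta T$, which is the lower bound in Eq. (5).

*Inversion.* The exact inversions are the unit vectors perpendicular to $n$:

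$$e=x'\cos\psi+y\sin\psi,\qquad x'=x\cos\alpha-z\sin\alpha.$$

The flip probability is the squared norm of the projection of $U_\phi$ on their span. If $\delta_{\rm inv}<\pi$, normalizing this projection gives a continuous family $e_\phi$ with $d(U_\phi,e_\phi)\le\delta_{\rm inv}$. Let $\psi,\psi'$ be its angles at $\phi$ and $\phi+\pi$. Then

$$\langle e_\phi,e^\sharp_\phi\rangle=-\cos2\alpha\,\cos\psi\cos\psi'-\sin\psi\sin\psi'.$$

Either $e_\phi\cdot y$ has a zero or it keeps one sign. In both cases $\sin\psi\sin\psi'\ge0$ for some $\phi$. At that phase the overlap is at most $|\cos2\alpha|=\cos2\alpha_*$, so $d(e_\phi,e_\phi^\sharp)\ge4\alpha_*$. The triangle inequality gives $4\alpha_*\le2\delta_{\rm inv}+2\eta T$, the lower bound in Eq. (6).

*Consequences.* At $\alpha=0$ the theorem gives arbitrarily fast and accurate gates for every elliptical polarization. For $\alpha>0$ the error can be made arbitrarily small exactly when $T$ is at least

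$$T_*(\theta)=\frac{2\arcsin(\sin\alpha\,\sin\frac\theta2)}{\omega\sin\alpha}\le\frac{\theta}{\omega}.\tag{9}$$

In particular, $T_*(\pi)=2\alpha/(\omega\sin\alpha)$ lies between $2/\omega$ and $\pi/\omega$. It does not vanish as $\alpha\to0$, because the error and the rate at which it can be removed are both proportional to $\alpha$.

## IV. Strong driving with arbitrary polarizations

### A. Exact gates with circular fields

We now construct sequences for $\alpha>0$ using only fields that are circular in the plane of the wires, all of one handedness. Let $r(\chi)=x\cos\chi+y\sin\chi$.

Apply a field along $r(\phi+\chi+\omega't)$ for a time $t_p=\pi/\Omega$, with area $\vartheta\le\pi$. If the term $\eta x$ is dropped during the pulse, the propagator is $R_z(\omega't_p)R_{r(\phi+\chi)}(\vartheta)$. For $\vartheta=\pi$ this equals $r(\phi+\chi+\omega't_p/2)$. By Eq. (3), restoring $\eta x$ changes the pulse by at most $\pi\sin\alpha/\lambda$.

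Two such pulses give $\pm R_z(\phi)VR_z(-\phi)$ for any prescribed $V$. Indeed, the $z$ component of $R_z(-\omega't_p)\,V\,r(\chi)$ is odd under $\chi\to\chi+\pi$, so it vanishes for some $\chi$. This product is then, up to sign, a rotation by at most $\pi$ about an axis in the plane. In particular, two pulses give any $R_z(b)$ independently of $\phi$.

These pulses are covariant about $z$, whereas Eq. (4) requires covariance about $n$. Free precession supplies the missing tilt. For an integer $N\ge1$, multiplying out gives

$$R_n(\beta)=R_z(a)R_x(\alpha/N)R_z(a),\qquad \sin\frac\beta2=\frac{\sin(\alpha/2N)}{\sin\alpha},\quad \tan a=\cos\alpha\tan\frac\beta2.\tag{10}$$

Here $R_n(\beta)$ is simply a delay of length $\beta/\omega$. Consequently

$$R_y(\pm\alpha)=R_z(\pm\tfrac\pi2)\,\big[R_z(-a)R_n(\beta)R_z(-a)\big]^N R_z(\mp\tfrac\pi2).\tag{11}$$

Since $R_y(\alpha)$ takes $z$ to $n$, every covariant gate factors as

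$$G_\phi=R_y(\alpha)\,\big[R_z(\phi)VR_z(-\phi)\big]\,R_y(-\alpha),\qquad V=R_y(-\alpha)GR_y(\alpha).\tag{12}$$

Merging adjacent factors leaves $2N$ delays and $2N+1$ pulse pairs, so

$$T=\frac{2N\beta}{\omega}+\frac{(4N+2)\pi}{\Omega},\qquad \delta\le\frac{(4N+2)\pi\sin\alpha}{\lambda}.\tag{13}$$

For instantaneous pulses the sequence is exact at every phase and every tilt. As $N\to\infty$, its total delay tends to $T_*(\pi)$. Stopping the two tilts at an angle $s<\alpha$ takes a time $2s/\eta$ in this limit and leaves an error of at most $2(\alpha-s)$. For $\theta=\pi$, circular fields therefore approach the whole curve (5).

For a $\pi$ rotation about an axis perpendicular to $n$, we have $V=r(\chi)$. Using $R_z(b)\,r\,R_z(b)=r$, the case $N=1$ becomes

$$G_\phi=R_z(\tfrac\pi2-a)\,R_n(\beta)\,r(\phi+\chi)\,R_n(\beta)\,R_z(\tfrac\pi2-a),\qquad \sin\frac\beta2=\frac1{2\cos(\alpha/2)}.\tag{14}$$

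This needs five pulses and two delays, and $\delta\le5\pi\sin\alpha/\lambda$. As $\alpha\to0$, the total delay tends to $2\pi/3\omega$, less than 5% above the limit.

### B. Three pulses at moderate amplitude

Equation (13) is useful only at large $\lambda$. A simpler sequence removes the leading error once $\lambda\ge3\cos\alpha$, for $\alpha<\pi/2$.

Cut three square $\pi$ pulses from one carrier $\Omega\,r(\phi+\omega't)$, starting at times $0$, $\tau$ and $2\tau$, where $\tau=\pi/3\omega'$. At $\lambda=3\cos\alpha$ they merge into a single $3\pi$ pulse. The duration is $T=2\tau+\pi/\Omega\le\pi/\omega'$.

Appendix B shows that the result is a covariant $\pi$ rotation about an axis perpendicular to $n$, with

$$2\sin\frac\delta4\le\tan\alpha-\alpha+\frac{(2\alpha+\pi\tan\alpha)^2}{16}.\tag{15}$$

The infidelity is thus $O(\alpha^4)$, with the finite pulse width included. For $\tan\alpha=0.1$ and $\lambda=3$, the flip fails with probability below $3\times10^{-4}$ at every phase. By Eq. (6), any waveform as short as one $\pi$ pulse at this amplitude fails with probability above $2\times10^{-3}$ at some phase.

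### C. Linear fields

For a single wire in any direction, the signed pulse area is of the form $A\cos\phi+B\sin\phi$, which vanishes at some phase. At that phase the drive alone would give the identity, so $d(U_\phi,1)\le\omega T$ by Eq. (3). Hence

$$\delta\ge\theta-\omega T,\qquad \delta_{\rm inv}\ge\pi-\omega T.$$

No linearly polarized waveform can invert the spin at all phases in less than half a Larmor period.

This scale can be reached. If the wire's field and the gate axis are both perpendicular to $n$, Appendix C shows that the minimum time for arbitrarily small error satisfies

$$\theta/\omega\le T_*^{\rm lin}(\theta)<1.75\,\theta/\omega.\tag{16}$$

## V. Discussion

The axial-field model of Ref. [10] adds a $\cos\omega t$ component along $n$ to a transverse circular field. The total field traces a fixed ellipse of axis ratio $\cos\alpha$ in a tilted plane, so the theorem applies without changing that antenna or its polarization.

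For $\alpha\le\pi/4$, a pulse lasting $\pi/\Omega$ has $\delta_{\rm inv}\ge2\alpha-\pi\sin\alpha/\lambda$. This bound grows with the amplitude, in qualitative agreement with the observed decline in fidelity. As an example, take $\tan\alpha=1/4$ and $\omega=2\pi\times30$ MHz. An instantaneous pulse then fails with probability at least $1/17$ at some phase, while $T_*(\pi)\approx10.7$ ns.

Averaging over the phase does not remove the gate limit for $\alpha\le\pi/4$. In that range $d(G_\phi,G_\phi^\sharp)\le\pi$, so the triangle inequality also holds for rotations taken up to sign. The error angles at $\phi$ and $\phi+\pi$ then sum to at least $d(G_\phi,G^\sharp_\phi)-2\eta T$. For $T<T_*$ this is positive on an interval of phases that does not depend on the waveform.

The delay need not be paid for every gate. When gates of the form (12) are applied back to back, the inner tilts cancel, and the whole block needs only two. The limit also disappears if the phase is known and the two waveforms are recomputed for it.

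The results concern the two-level model (1) with known $\alpha$. For an NV center, the amplitude and bandwidth must stay well below the detuning of the $|+1\rangle$ level, which was 5.7 GHz in Ref. [10]. Equations (5) and (6) are infima over unbounded amplitudes. We have not determined the optimum at fixed $\Omega$, the optimum for purely circular fields when $\theta<\pi$, or the sharp constant in Eq. (16).

## VI. Conclusion and outlook

Phase-covariant rotations beyond the RWA extend from a transverse circular field to elliptical fields in any plane. Equations (5) and (6) give the exact trade-off between error and duration, and the scheme of Ref. [10] is the case $\alpha=0$. For $\pi$ gates at small tilt, five short pulses come within 5% of the minimum time. Three pulses cancel the leading error already at $\lambda=3$.

The latter sequence needs a Rabi frequency of 90 MHz at a Larmor frequency of 30 MHz, within the range reported for crossed wires [10]. It could also be tried in fluxonium or low-field nuclear magnetic resonance.

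## Appendix A: Attainability of Eqs. (5) and (6)

All families below are continuous and $2\pi$-periodic in $\phi$, and limits are uniform in $\phi$. Let $\mathcal R(T)$ be the set of families that, for every $\epsilon>0$, lie within $\epsilon$ of the propagator of an allowed waveform of duration at most $T+\epsilon$. It is closed, and $\mathcal R(T_1)\mathcal R(T_2)\subset\mathcal R(T_1+T_2)$. Define two sets of vector families:

$$\mathcal K=\{Y:\ e^{tY/2}\in\mathcal R(0)\ \text{for all real }t\},\qquad \mathcal C=\{h:\ e^{th/2}\in\mathcal R(t)\ \text{for all }t\ge0\}.$$

The product formulas

$$e^{A+B}=\lim_{k\to\infty}(e^{A/k}e^{B/k})^k,\qquad e^{[A,B]}=\lim_{k\to\infty}(e^{A/k}e^{B/k}e^{-A/k}e^{-B/k})^{k^2}$$

converge uniformly for bounded families. They show that $\mathcal K$ is a closed linear space that is also closed under cross products, and that $\mathcal C$ is closed and convex. Moreover, $\mathcal C$ is invariant under adding $Y\in\mathcal K$ and under conjugation by $e^{Y/2}$.

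Free precession gives $\omega n\in\mathcal C$. Short strong pulses and Eq. (3) give $\mathrm{Re}(fe^{i\phi})\in\mathcal K$ for every allowed constant $f$.

**Step 1: $\mathcal K$ contains every $Y$ with $Y^\sharp=Y$.** This condition means that $Y_x$ and $Y_y$ change sign under $\phi\to\phi+\pi$, while $Y_z$ is $\pi$-periodic.

With independent wires, $\mathcal K$ contains $v\cos\phi$ and $v\sin\phi$ for all $v$ in the plane. The same is true for a fixed ellipse. To see this, let $p,q$ be its unit axes, with $p\times q=z$, and let $\kappa$ be its signed axis ratio, with $0<|\kappa|<1$. Then $\mathcal K$ contains

$$A=p\cos\phi+\kappa q\sin\phi,\qquad B=-p\sin\phi+\kappa q\cos\phi,\qquad A\times B=\kappa z.$$

It therefore contains

$$A+\kappa\,z\times B=(1-\kappa^2)\,p\cos\phi,\qquad B-\kappa\,z\times A=-(1-\kappa^2)\,p\sin\phi.$$

Cross products with $z$ give $q\cos\phi$ and $q\sin\phi$.

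Repeated cross products now generate $x$ and $y$ times every monomial of odd degree in $\cos\phi$ and $\sin\phi$. They also generate $z$ times every monomial of positive even degree, and hence $z$ itself. By Fejér's theorem, the span of these families is dense among those with $Y^\sharp=Y$.

**Step 2: $\eta v\in\mathcal C$ whenever $v^\sharp=-v$ and $\max|v|\le1$.** Since $\mathcal C$ is closed, we may assume $\max|v|<1$. We have $\eta x=\omega n-\omega'z\in\mathcal C$. The components $v_x$ and $v_y$ are $\pi$-periodic, while $v_z$ changes sign. For real $s$, put

$$\mu=-\arcsin v_z,\qquad w=\frac{v_x+iv_y}{\cos\mu},\qquad \gamma_s=s+2\arg(1+we^{-is}).$$

Since $|w|<1$, the principal argument is continuous. By Step 1, both $\mu y$ and $\gamma_s z$ belong to $\mathcal K$. The rotation $R_z(\gamma_s)R_y(\mu)$ takes $x$ to

$$\cos\mu\,(x\cos\gamma_s+y\sin\gamma_s)+v_z z,$$

so $\eta$ times this vector lies in $\mathcal C$.

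Now $e^{i\gamma_s}=(e^{is}+w)/(1+\bar we^{is})$. Its mean over $s\in[0,2\pi]$ is $w$, by the mean value property of analytic functions. This is the average used to prove the Russo–Dye theorem [14]. The mean of the rotated vectors is therefore $v$, and convexity gives $\eta v\in\mathcal C$.

**Step 3: splitting the target.** Let $G_\phi$ be any family with nonnegative scalar part and with $\Theta=\max_\phi d(G_\phi,G_\phi^\sharp)<2\pi$. Then $(G^\sharp)^{-1}G$ never equals $-1$. Its principal logarithm $X$ is a continuous vector family with $\max|X|=\Theta/2$. The operation $\sharp$ inverts $(G^\sharp)^{-1}G$, so $X^\sharp=-X$. Put

$$P=Ge^{-X/2}=\frac{G+G^\sharp}{|G+G^\sharp|}.$$

Then $P^\sharp=P$, and $P$ has nonnegative scalar part. Its principal logarithm is continuous and invariant under $\sharp$, so $P\in\mathcal R(0)$ by Step 1. If $\Theta=0$, as happens for gates at $\alpha=0$, we are done.

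Otherwise, Step 2 gives $Pe^{sX/2}\in\mathcal R(s\Theta/2\eta)$ for $0\le s\le1$. This family is within $(1-s)\Theta/2$ of $G=Pe^{X/2}$. Letting $s$ increase to $\min(1,2\eta T/\Theta)$ gives

$$\inf\delta\le[\Theta/2-\eta T]_+.$$

Together with Eq. (8), this proves Eq. (5). The one case with $\Theta=2\pi$, namely $\alpha=\pi/2$ and $\theta=\pi$, follows by continuity in $\theta$.

For Eq. (6) with $\alpha\le\pi/4$, take a covariant $\pi$ rotation about an axis perpendicular to $n$, which has $\Theta=4\alpha$. For $\alpha\ge\pi/4$, take the constant family $G_\phi=x'$, which has $\Theta=2\pi-4\alpha$. Both are exact inversions with $\Theta=4\alpha_*$. This completes the proof.

## Appendix B: Derivation of Eq. (15)

Let $\Omega(t)$ be the envelope and $\vartheta(t)$ its accumulated area. Without the term $\eta x$, the propagator is

$$U_0(t)=R_z(\omega't)\,R_{r(\phi)}(\vartheta(t)),\qquad U_0(T)=-r(\phi+\omega'T/2).$$

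The target is the covariant gate $G_\phi=R_y(\alpha)U_0(T)R_y(-\alpha)$.

For a fixed vector $v$, write $v_t=U_0(t)^{-1}vU_0(t)$. Differentiating gives

$$\dot y_t=\omega'x_t-\Omega(t)\cos(\phi+\omega't)\,z_t,\qquad z_t=z\cos\vartheta+r(\phi+\tfrac\pi2)\sin\vartheta.$$

From one pulse to the next, $z_t$ changes sign and the carrier advances by $\pi/3$. Because $1-e^{i\pi/3}+e^{2i\pi/3}=0$, the last term of $\dot y_t$ integrates to zero. Hence

$$\eta\int_0^Tx_t\,dt=(y_T-y)\tan\alpha.$$

The error operator is

$$G_\phi^{-1}U_\phi=R_y(\alpha)\,R_{y_T}(-\alpha)\,\tilde U(T),$$

where $\tilde U=U_0^{-1}U_\phi$ is generated by $\eta x_t$. It is therefore the endpoint of a path $Q(\ell)$ with $Q(0)=1$, $dQ/d\ell=\frac12kQ$ and $|k|=1$. The path has length $L=2\alpha+\eta T\le2\alpha+\pi\tan\alpha$, and

$$\int_0^Lk\,d\ell=(\tan\alpha-\alpha)(y_T-y).$$

Now write

$$Q(L)-1=\tfrac12\Big(\int_0^L k\,d\ell\Big)Q(L/2)+\tfrac12\int_0^L k\,[Q(\ell)-Q(L/2)]\,d\ell.$$

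The first term has norm at most $\tan\alpha-\alpha$. Since $|Q(\ell)-Q(L/2)|\le\frac12|\ell-L/2|$, the second has norm at most $L^2/16$. This proves Eq. (15).

## Appendix C: Derivation of Eq. (16)

Take $n=z$ and the drive along $x$, and define $\mathcal K$ and $\mathcal C$ for this drive as in Appendix A. Then $\xi x\in\mathcal K$ for every $\xi=k_1\cos\phi+k_2\sin\phi$. Conjugating $\omega z$ by $R_x(-\xi)$ shows that $\mathcal C$ contains $\omega(z\cos\xi+y\sin\xi)$. We represent this vector by the function $e^{i\xi}$.

Averaging over $(k_1,k_2)=(\rho\cos s,\ k+\rho\sin s)$ gives $J_0(\rho)e^{ik\sin\phi}$, where $J_0$ is the Bessel function. Both $e^{ik\sin\phi}$ and $-c\,e^{ik\sin\phi}$ are therefore available for every real $k$, with $c=-\min J_0>0.402$.

The Fourier series of a triangular wave, which also underlies M. Riesz's interpolation formula, gives

$$i\sin\phi=\frac4{\pi^2}\sum_{j\in\mathbb Z}\frac{(-1)^j}{(2j+1)^2}\,e^{i\pi(j+1/2)\sin\phi}.$$

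The positive coefficients sum to $1/2$ and the negative ones to $-1/2$. Hence $i\sin\phi/C$ is a convex combination of available functions, where

$$C=\tfrac12(1+1/c)<1.75.$$

Thus $(\omega/C)\,y\sin\phi\in\mathcal C$. Adding $(\omega/C)\,x\cos\phi\in\mathcal K$ gives $(\omega/C)\,r(\phi)\in\mathcal C$, so the covariant gate $R_{r(\phi)}(\theta)$ lies in $\mathcal R(C\theta/\omega)$. Any other transverse axis follows by multiplying $f$ by a constant phase. The lower bound in Eq. (16) was proved in Section IV C.
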